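\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2cm,right=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Rbb}{{\mathbb R}}
\newcommand{\Ebb}{{\mathbb E}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Wc}{\mathcal W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Optimal constants between Dirichlet and Neumann eigenvalues]{Optimal constants in the isoperimetric comparison of Dirichlet and Neumann eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hatcher proved that on a bounded convex domain $\Omega\subseteq\Rbb^n$, the number $N(\Omega)$ of Neumann eigenvalues at or below the first Dirichlet eigenvalue is comparable to $|\partial\Omega|^n/|\Omega|^{n-1}$, and he asked for the sharp constants. We show that for all sufficiently large $n$ the sharp lower constant is exactly $\frac12\omega_{n-1}(4n)^{1-n}$, the value approached by flat cones. The sharp upper constant is asymptotic to $\frac12\omega_{n-1}4^{1-n}$, the value approached by slabs. In every dimension we determine the two constants up to factors of $n^{5/2}$ and $38$, respectively.
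\end{abstract}

\maketitle

\section{Introduction}\label{intro}
For a bounded convex domain $\Omega\subseteq\Rbb^n$ with $n\geq2$, write $0=\mu_1<\mu_2\leq\dots$ for the Neumann eigenvalues of the Laplacian and $\lambda_1$ for its first Dirichlet eigenvalue. We are concerned with the two scale-invariant quantities
$$N(\Omega):=\#\{j\mid\mu_j\leq\lambda_1\}\quad\text{and}\quad I(\Omega):=\frac{|\partial\Omega|^n}{|\Omega|^{n-1}}.$$
Cox, MacLachlan and Steeves \cite{coxetal} conjectured that they are comparable. Hatcher \cite[Theorem 1.2]{hatcher} proved this for convex domains, and he showed that it fails without convexity. Let $C_1(n)$ and $C_2(n)$ be the infimum and the supremum of $N(\Omega)/I(\Omega)$ over bounded convex domains in $\Rbb^n$. Hatcher's theorem reads
$$\omega_n\cdot184^{-n}\cdot n^{-\frac32n(n+1)}\leq C_1(n)\leq C_2(n)\leq92^n\cdot n^{\frac32n^2+n},$$
where $\omega_n$ is the volume of the unit $n$-ball, and he raised the problem of finding $C_1(n)$ and $C_2(n)$.

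More recently, Filonov \cite{filonov} observed that this lower bound is too weak to be useful in high dimensions. He combined the inequalities of Kr\"oger and Faber--Krahn to prove $N(\Omega)\geq c(e/2)^n$, a bound that does not need convexity but does not grow with $I(\Omega)$. For higher Dirichlet eigenvalues, see \cite{freitasgama} and \cite{filonov}.

\subsection{The optimal constants}
Set
$$\alpha_n:=\frac{\omega_{n-1}}{2\cdot(4n)^{n-1}}\quad\text{and}\quad\beta_n:=\frac{\omega_{n-1}}{2\cdot4^{n-1}}.$$
In Section \ref{alldimsection} we show that $N/I$ tends to $\alpha_n$ along a family of flattening cones and to $\beta_n$ along a family of slabs. Our main result is that in high dimensions the cones are extremal and the slabs are asymptotically extremal.

\begin{thm}\label{mainthm}
There are absolute constants $n_0$ and $C$ such that for $n\geq n_0$, every bounded convex domain $\Omega\subseteq\Rbb^n$ satisfies
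$$\alpha_n\cdot\frac{|\partial\Omega|^n}{|\Omega|^{n-1}}<N(\Omega)\leq\big(1+Cn^{-1/6}\big)\cdot\beta_n\cdot\frac{|\partial\Omega|^n}{|\Omega|^{n-1}}.$$
Consequently $C_1(n)=\alpha_n$ for $n\geq n_0$, this infimum is not attained, and $C_2(n)/\beta_n\to1$ as $n\to\infty$.
\end{thm}

In all dimensions we have the following explicit version.

\begin{thm}\label{alldim}
For every $n\geq2$,
$$n^{-5/2}\alpha_n\leq C_1(n)\leq\alpha_n\quad\text{and}\quad\beta_n\leq C_2(n)\leq38\,\beta_n.$$
\end{thm}

The first inequality in Theorem \ref{alldim} is a direct combination of classical results, in the same spirit as Filonov's argument. The work in the lower bound of Theorem \ref{mainthm} lies in removing the factor $n^{-5/2}$ entirely.

\begin{remk}
We have not computed $n_0$, and we do not know whether $C_1(n)=\alpha_n$ for every $n\geq2$. We also leave open whether $C_2(n)=\beta_n$ for large $n$. This last identity is false in the plane: a $1\times\sqrt3$ rectangle has $N=5$ and $N/I>0.29$, whereas $\beta_2=\frac14$.
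\end{remk}

\subsection{The Neumann heat trace}
Both halves of Theorem \ref{mainthm} use a general estimate for the Neumann spectrum. Let $\Nc(\lambda):=\#\{j\mid\mu_j\leq\lambda\}$, and let $L_m:=\omega_m/(2\pi)^m$ be the constant in Weyl's law. For a bounded convex set $K\subseteq\Rbb^m$, put
$$\Wc(K,\tau):=\int_{\Rbb^m}e^{-\dist(z,K)^2/\tau}\,dz.$$
Up to scaling, this is the Wills functional of $K$ \cite{hadwiger}.

\begin{thm}\label{heatthm}
For every bounded convex domain $\Omega\subseteq\Rbb^n$ and all $t,\lambda>0$,
$$\sum_je^{-t\mu_j}\leq\frac{\Wc(\Omega,e^2t)}{(4\pi t)^{n/2}}\quad\text{and}\quad\Nc(\lambda)\leq10.332\,L_n\Big(\frac n{2et}\Big)^{n/2}e^{t\lambda}\,\Wc(\Omega,e^2t).$$
\end{thm}

Other upper bounds on $\Nc$ for convex domains appear in \cite{gittinslena} and \cite{farrington}. Frank and Larson \cite{franklarson} prove two-term heat trace estimates whose constants depend on $n$. What we need from Theorem \ref{heatthm} is its precise dependence on the dimension.

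\subsection{Outlines of proofs}
A contraction theorem of Klartag and Putterman \cite{kp} bounds the $\mu_j$ below by the eigenvalues of a Schr\"odinger operator on $\Rbb^n$. We prove Theorem \ref{heatthm} by estimating the potential of this operator through a change of variables. The upper bounds on $N(\Omega)$ follow because the curvature that makes $\Wc$ large also produces a deficit in P\'olya's upper bound for $\lambda_1$.

For the lower bound, we first show that a counterexample must be flat, with a small mean slope $\sigma$. We prove that the slope improves the lower bound for $\lambda_1$ by a term of order $\sigma^{2/3}$. With $\gamma=\frac{n-1}2\sigma^{2/3}$, this raises the Weyl term of the $(n-1)$-dimensional base of $\Omega$ above $\alpha_nI(\Omega)$ by a factor $e^{1.01\gamma}$. We then show that $N(\Omega)$ falls short of that Weyl term by roughly a factor $e^{-\gamma}$ at worst. Like Kr\"oger \cite{kroger}, we test with plane waves. The usual loss in passing from averages of eigenvalues to their number is avoided by showing that, in high dimensions, the centered spectral measure of such a wave hardly depends on its frequency.

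\begin{nota}
We write $d:=n-1$, $V:=|\Omega|$ and $P:=|\partial\Omega|$, and we denote by $r$ the inradius and by $w$ the minimal width of $\Omega$. Thus
\begin{equation}\label{targets}
\alpha_nI(\Omega)=L_d\,\frac P2\Big(\frac{\pi P}{2nV}\Big)^d\quad\text{and}\quad\beta_nI(\Omega)=L_d\,\frac P2\Big(\frac{\pi P}{2V}\Big)^d.
\end{equation}
The letters $c$ and $C$ denote positive absolute constants, which may change from line to line and never depend on $n$. All norms $\|\cdot\|$ are $L^2$ norms.
\end{nota}

\section{Convex geometry}\label{convexgeo}
We refer to \cite{schneider} for standard facts about convex bodies, such as the monotonicity of surface area under inclusion. The Hersch--Protter inequality \cite{hersch,protter} and the elementary bound $rP\leq nV$ give
\begin{equation}\label{hp}
\sqrt{\lambda_1}\geq\frac{\pi}{2r}\geq\frac{\pi P}{2nV},
\end{equation}
which is sharp for collapsing pyramids \cite{brasco}. P\'olya's inequality $\sqrt{\lambda_1}\leq\pi P/(2V)$ is sharp for slabs. In this section we refine both inequalities with constants independent of $n$. For other quantitative inequalities of these types, see \cite{ags}.

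For $\rho>-r$, let $\Omega_\rho$ be the outer ($\rho\geq0$) or inner ($\rho<0$) parallel set of $\Omega$ at distance $|\rho|$. These sets form a concave family, so $|\partial\Omega_\rho|^{1/d}$ is concave in $\rho$ by the Brunn--Minkowski inequality for surface area. Let $\theta>0$ be the right derivative of $\log|\partial\Omega_\rho|$ at $0$, and put $\kappa:=\theta V/P$. Then
\begin{equation}\label{outer}
|\partial\Omega_\rho|\leq P(1+\theta\rho/d)^d\leq P(1+\theta\rho/n)^n\leq Pe^{\theta\rho}\qquad(\rho\geq0).
\end{equation}

\begin{lem}\label{polyalem}
We have $\kappa\leq1$ and
$$\Big(\frac{2V}{\pi P}\Big)^2\lambda_1\leq\min\Big\{1-0.594\kappa+0.131\kappa^2,\ 1.216\Big(1-\kappa+\frac{\kappa^2}3\Big)\Big\}.$$
\end{lem}
\begin{proof}
We use P\'olya's method of interior parallels \cite{polya}. For $0<\rho<r$ let $p(\rho):=|\partial\Omega_{-\rho}|$ and $\tau(\rho):=V^{-1}\int_0^\rho p$, so that $\tau$ increases from $0$ to $1$. Log-concavity gives $-p'\geq\theta p$, and hence $p\leq P(1-\kappa\tau)$. In particular $\kappa\leq1$. If $\phi(0)=0$, the test function $\phi(\tau(\dist(\cdot,\partial\Omega)))$ and the coarea formula give
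$$\lambda_1\leq\frac{P^2}{V^2}\cdot\frac{\int_0^1(1-\kappa\tau)^2\phi'(\tau)^2\,d\tau}{\int_0^1\phi(\tau)^2\,d\tau}.$$
For $\phi=\sin(\pi\tau/2)$ the last quotient equals $\frac{\pi^2}4\big(1-(1-\frac4{\pi^2})\kappa+(\frac13-\frac2{\pi^2})\kappa^2\big)$. For $\phi=\tau$ it equals $3(1-\kappa+\kappa^2/3)$.
\end{proof}

The center of a largest inscribed ball lies in the convex hull of its points of contact with $\partial\Omega$. Hence there are finitely many distinct unit vectors $\nu_i$, weights $p_i>0$ with $\sum p_i=1$, and affine functions $\ell_i$ such that
\begin{equation}\label{contact}
\nabla\ell_i=-\nu_i,\qquad\ell_i>0\ \text{on}\ \Omega,\qquad\sum p_i\ell_i\equiv r.
\end{equation}

\begin{lem}\label{widthlem}
The minimal width satisfies $w\leq6r^2\sqrt{\lambda_1}$.
\end{lem}
\begin{proof}
Let $u$ be a first Dirichlet eigenfunction with $\|u\|=1$, and let $m_i:=\int\ell_iu^2$. Then $\sum p_im_i=r$. Hardy's inequality on a half-space and Jensen's inequality give $\|\nu_i\cdot\nabla u\|\geq1/(2m_i)$. Let $G$ be a centered Gaussian vector with covariance $\int\nabla u\otimes\nabla u$. Then $\Ebb|G|\leq\sqrt{\lambda_1}$, while
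$$\Ebb\sum p_i|G\cdot\nu_i|\geq\sqrt{\frac2\pi}\sum\frac{p_i}{2m_i}\geq\frac1{r\sqrt{2\pi}}.$$
So some unit vector $\vartheta$ has $\sum p_i|\vartheta\cdot\nu_i|\geq1/(r\sqrt{2\pi\lambda_1})$. Let $\ell$ be the sum of $p_i\ell_i$ over those $i$ with $\vartheta\cdot\nu_i>0$. Since $\sum p_i\nu_i=0$, we have $|\nabla\ell|\geq\frac12\sum p_i|\vartheta\cdot\nu_i|$. Since $0<\ell<r$ on $\Omega$, we get $w\leq r/|\nabla\ell|\leq2r^2\sqrt{2\pi\lambda_1}$.
\end{proof}

\begin{ass}\label{orientation}
Suppose that $n\geq3$. Write points as $z=(x,y)\in\Rbb^d\times\Rbb$, and apply an isometry so that $\Omega\subseteq\{|y|<w/2\}$. Then
$$\Omega=\{(x,y)\mid x\in B,\ f_-(x)<y<f_+(x)\},$$
where the base $B\subseteq\Rbb^d$ is convex and the height $h:=f_+-f_-$ is concave.
\end{ass}

The difference body $\overline\Omega-\overline\Omega$ contains the ball of radius $w$ about the origin. So $\overline\Omega$ has a vertical chord of length $w$, and comparing $h$ with a cone gives $V\geq w|B|/n$. Denoting the outer unit normal of $\Omega$ by $\nu=(\nu_x,\nu_y)$, we define
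$$\Lambda:=\frac{nV}{w|B|}\geq1\quad\text{and}\quad\sigma:=\frac1{w|B|}\int_{\partial\Omega}|\nu_x|>0.$$
Let $a_0=1.0187\dots$ be the lowest eigenvalue of $-\partial_s^2+|s|$ on $\Rbb$, so that $-a_0$ is the first zero of $\mathrm{Ai}'$. The exponent $2/3$ below is familiar from the asymptotics of thin triangles \cite{freitas}.

\begin{prop}\label{slope}
Under Assumption \ref{orientation}, the following hold.
\begin{enumerate}
\item[(a)] $P\leq(2+w\sigma)|B|$ and $|\partial B|\leq d\sigma|B|$.
\item[(b)] $\sigma^2\|u\|^2\leq32\Lambda^2\|\nabla_xu\|^2$ for all $u\in H^1_0(\Omega)$.
\item[(c)] If $w=\pi$, then $\lambda_1\geq1$ and $\lambda_1\Lambda^2\geq1+a_0\sigma^{2/3}$.
\end{enumerate}
\end{prop}
\begin{proof}
The positive and negative parts of $\nu_y$ each have integral $|B|$, which gives the first claim in (a). For a unit vector $\vartheta\in\Rbb^d$, the projection of $\overline\Omega$ along $(\vartheta,0)$ is a $d$-dimensional convex body with a vertical chord of length $w$. Its volume is therefore at least $w/d$ times that of the projection of $B$ along $\vartheta$. That is, $\int_{\partial\Omega}|\nu_x\cdot\vartheta|\geq\frac wd\int_{\partial B}|\nu_B\cdot\vartheta|$. Averaging over $\vartheta$ completes (a).

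Now fix $x\in B$. For $z\in\partial\Omega$, let $\pm$ be the sign of $\nu_y(z)$, chosen arbitrarily if $\nu_y(z)=0$. The two functions
$$\big(z-(x,f_\pm(x))\big)\cdot\nu(z)\quad\text{and}\quad|\nu_y(z)|\Big(\frac w2\mp f_\pm(x)\Big)$$
are non-negative on $\partial\Omega$. Their integrals are $nV-h(x)|B|$ and $(w-h(x))|B|$. Their difference is $g(z)-x\cdot\nu_x(z)$, where $g(z):=z\cdot\nu-\frac w2|\nu_y|$ does not depend on $x$. Hence
$$\frac1{w|B|}\int_{\partial\Omega}|g-x\cdot\nu_x|\leq\Lambda+1-\frac{2h(x)}w.$$
Let $u\in H^1_0(\Omega)$ with $\|u\|=1$, and let $\tau>0$. For every unit vector $\vartheta\in\Rbb^d$ and every $b\in\Rbb$, scaling gives $\int|\nabla_xu|^2+\tau|b-x\cdot\vartheta|u^2\geq a_0\tau^{2/3}$. Take $\vartheta=\nu_x/|\nu_x|$ and $b=g/|\nu_x|$, and average over $\partial\Omega$ with the probability density $|\nu_x|/(\sigma w|B|)$. We obtain
\begin{equation}\label{airy}
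\|\nabla_xu\|^2+\frac\tau\sigma\int_\Omega\Big(\Lambda+1-\frac{2h}w\Big)u^2\geq a_0\tau^{2/3}.
\end{equation}
Choosing $\tau^{1/3}=\sigma/(4\Lambda)$ proves (b).

If $w=\pi$, then $\|\partial_yu\|^2\geq\int(\pi/h)^2u^2$, and $(\pi/h)^2\geq3-2h/\pi\geq1$. Thus $\lambda_1\geq1$. Adding (\ref{airy}) with $\tau=\sigma$ gives $\lambda_1+\Lambda-1\geq1+a_0\sigma^{2/3}$, and the left side is at most $\lambda_1\Lambda^2$.
\end{proof}

We next show that near-equality in the Hersch--Protter inequality forces flatness, uniformly in the dimension.

\begin{lem}\label{flat}
Under Assumption \ref{orientation}, if $\lambda_1\leq(1+\epsilon)\pi^2/(4r^2)$ with $0<\epsilon\leq1$, then $w\sigma\leq C\epsilon^{1/4}\Lambda$.
\end{lem}
\begin{proof}
The claim is scale invariant, so let $r=\pi/2$. Then $w\leq C$ by Lemma \ref{widthlem}. With $\ell_i$ as in (\ref{contact}), the function $\delta:=\min_i\ell_i$ satisfies $\dist(\cdot,\partial\Omega)\leq\delta\leq\pi/2$ on $\Omega$. The measure $\mathfrak m:=-\Delta\delta$ is carried by the interfaces $\{\delta=\ell_i=\ell_j\}$, where it has surface density $|\nu_i-\nu_j|$.

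Choose $u\in C_c^\infty(\Omega)$ with $\|u\|=1$ and $\|\nabla u\|^2\leq1+2\epsilon$, and write $u=v\sin\delta$. Since $-\Delta\sin\delta=\sin\delta+\cos\delta\cdot\mathfrak m$, integration by parts gives
\begin{equation}\label{deficit}
\int\sin^2\delta\,|\nabla v|^2+\int u^2\cot\delta\,d\mathfrak m=\|\nabla u\|^2-1\leq2\epsilon.
\end{equation}
The vector field $X:=y\,(e_n-(\partial_y\delta)\nabla\delta)$ is orthogonal to $\nabla\delta$ and has length at most $w/2$. Its divergence on each cell $\{\delta=\ell_i\}$ is $|\nabla_x\delta|^2$, and its jump across an interface is at most $w|\nu_i-\nu_j|$. Apply the divergence theorem to $(u^2\cos^2\delta)X$ on each cell and sum. Using (\ref{deficit}), we get
$$\int u^2\cos^2\delta\,|\nabla_x\delta|^2\leq w\int u^2\cos^2\delta\,d\mathfrak m+w\int|u|\sin\delta\,|\nabla v|\leq C\sqrt\epsilon.$$
The function $\tilde u:=u\sin\delta$ has $\nabla_x\tilde u=\sin^2\delta\,\nabla_xv+2u\cos\delta\,\nabla_x\delta$, so $\|\nabla_x\tilde u\|^2\leq C\sqrt\epsilon$. Hardy's inequality for convex domains gives $\|u/\delta\|\leq2\|\nabla u\|\leq C$. Hence $\|u\delta\|\geq c$ by Cauchy--Schwarz, and so $\|\tilde u\|\geq c$. Now apply Proposition \ref{slope}(b) to $\tilde u$.
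\end{proof}

\section{Proof of Theorem \ref{heatthm}}\label{heatsection}
Let $g_s(z):=(4\pi s)^{-m/2}e^{-|z|^2/(4s)}$ be the heat kernel of $\Rbb^m$. Let $\varrho$ be a log-concave function with positive finite integral, supported in a compact convex set $K\subseteq\Rbb^m$. Define
$$e^{-W}:=\varrho*g_s,\qquad U:=\tfrac14|\nabla W|^2-\tfrac12\Delta W,\qquad b:=2s\nabla W.$$
Differentiation shows that the probability density proportional to $\varrho(\cdot)g_s(z-\cdot)$ has mean $z-b(z)$ and covariance $2s(\mathrm{Id}-Db(z))$. Also, $W$ is convex by Pr\'ekopa's theorem. Therefore
\begin{equation}\label{bfacts}
z-b(z)\in K\quad\text{and}\quad0\leq Db\leq\mathrm{Id}.
\end{equation}
In particular, $U$ is bounded below and tends to infinity at infinity.

\begin{lem}\label{changevar}
If $t>0$ and $a:=t/(4s)$, then $\int_{\Rbb^m}e^{-tU}\leq\Wc(K,a^{-2}e^{2a}t)$.
\end{lem}
\begin{proof}
We have $tU=a^2|b|^2/t-a\tr Db$. The map $\Phi(z):=z+(e^a-1)b(z)$ is the gradient of a smooth strongly convex function, so it is a diffeomorphism of $\Rbb^m$. Since $e^{av}\leq1+(e^a-1)v$ for $0\leq v\leq1$, (\ref{bfacts}) gives $e^{a\tr Db}\leq\det D\Phi$. It also gives $\dist(\Phi(z),K)\leq e^a|b(z)|$. Thus
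$$e^{-tU}\leq\exp\big(-a^2e^{-2a}\dist(\Phi,K)^2/t\big)\det D\Phi,$$
and the lemma follows by a change of variables.
\end{proof}

\begin{lem}\label{compare}
Let $\varrho$ be the indicator function of $\Omega$, and let $E_j$ be the eigenvalues of $-\Delta+U$ on $L^2(\Rbb^n)$. For every $s>0$ and every $j$, we have $E_j\leq\mu_j$.
\end{lem}
\begin{proof}
This is the spectral monotonicity of Klartag and Putterman. By \cite[Theorem 1.2]{kp}, a log-concave probability measure is the image of its Gaussian convolution under a $1$-Lipschitz map. So some $1$-Lipschitz map $T$ pushes $e^{-W}dz$ forward to Lebesgue measure on $\Omega$. For $\phi\in C_c^\infty(\Rbb^n)$, the function $v:=e^{-W/2}\phi\circ T$ satisfies $\|v\|=\|\phi\|_{L^2(\Omega)}$ and
$$\int_{\Rbb^n}|\nabla v|^2+Uv^2=\int_{\Rbb^n}|\nabla(\phi\circ T)|^2e^{-W}\leq\int_\Omega|\nabla\phi|^2.$$
The restrictions of such $\phi$ are dense in $H^1(\Omega)$, so the min-max principle applies.
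\end{proof}

\begin{proof}[Proof of Theorem \ref{heatthm}]
Take $s=t/4$ in Lemmas \ref{changevar} and \ref{compare}. The Golden--Thompson inequality $\sum e^{-tE_j}\leq(4\pi t)^{-n/2}\int e^{-tU}$ gives the first claim. For $n=2$, the second claim follows from $\Nc(\lambda)\leq e^{t\lambda}\sum e^{-t\mu_j}$, even with $e$ in place of $10.332$. For $n\geq3$, the Cwikel--Lieb--Rozenblum inequality with the constant of Frank, Lieb and Seiringer \cite[Theorem 1.1]{fls} gives
$$\#\{j\mid E_j\leq\lambda\}\leq10.332\,L_n\int_{\Rbb^n}(\lambda-U)_+^{n/2}.$$
It remains to note that $v_+^{n/2}\leq(n/(2et))^{n/2}e^{tv}$ for all real $v$.
\end{proof}

We record a bound for later use. If $K$ has nonempty interior, the Brunn--Minkowski inequality gives $|K_\rho|\leq|K|e^{\rho|\partial K|/|K|}$ for $\rho\geq0$. Put $\eta:=\sqrt\tau\,|\partial K|/|K|$. Since $e^{\eta\sqrt v}\leq1+\eta\sqrt v\,e^{(\eta^2+v)/2}$, we get
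\begin{equation}\label{wills}
\Wc(K,\tau)=\int_0^\infty|K_{\sqrt{\tau v}}|\,e^{-v}\,dv\leq|K|\big(1+3\eta e^{\eta^2/2}\big).
\end{equation}

\section{Proof of Theorem \ref{alldim}}\label{alldimsection}

\begin{proof}[Proof of Theorem \ref{alldim}]
We use the standard bounds $\sqrt{2\pi/(n+1)}\leq\omega_n/\omega_{n-1}\leq\sqrt{2\pi/n}$. Kr\"oger's inequality \cite{kroger} states that $\Nc(\lambda)\geq\frac2{n+2}L_nV\lambda^{n/2}$. Put $k:=\pi P/(2nV)$, so that $\alpha_nI(\Omega)=L_dnVk^n/\pi$. Then
\begin{equation}\label{krogerratio}
\frac{N(\Omega)}{\alpha_nI(\Omega)}\geq\frac{\omega_n}{n(n+2)\omega_{n-1}}\Big(\frac{\lambda_1}{k^2}\Big)^{n/2}\geq n^{-5/2}\Big(\frac{\lambda_1}{k^2}\Big)^{n/2}.
\end{equation}
By (\ref{hp}), it follows that $C_1(n)\geq n^{-5/2}\alpha_n$.

For the upper bound, rescale so that $V=\pi P/2$. Then $\beta_nI(\Omega)=L_dP/2$ and $\theta=2\kappa/\pi$. Let $\chi(v):=\log(1+\theta v)-2v^2/e^2$, and let $\chi_*\geq0$ be its maximum over $v\geq0$. Since $\chi''\leq-4/e^2$, (\ref{outer}) gives
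$$\Wc(\Omega,e^2n/2)\leq V+P\int_0^\infty e^{n\chi(\rho/n)}\,d\rho\leq Pe^{n\chi_*}\Big(\frac\pi2+e\sqrt{\frac{\pi n}2}\Big).$$
Apply Theorem \ref{heatthm} with $t=n/2$. As $L_n\leq L_d/\sqrt{2\pi n}$ and $10.332\,(\sqrt{\pi/(2n)}+e)<38$, we obtain
\begin{equation}\label{upperratio}
\frac{N(\Omega)}{\beta_nI(\Omega)}\leq38\,e^{nD},\quad\text{where}\quad D:=\frac{\lambda_1-1}2+\chi_*.
\end{equation}
The tangent line bounds $\log(1+v)\leq v$ and $\log(1+v)\leq0.073+\frac23v$ give
\begin{equation}\label{chibound}
\chi_*\leq\min\{0.375\kappa^2,\ 0.073+0.167\kappa^2\}.
\end{equation}
If $\kappa\leq\frac12$, the first bounds in Lemma \ref{polyalem} and (\ref{chibound}) give $D\leq-0.297\kappa+0.441\kappa^2\leq-0.07\kappa$. If $\frac12\leq\kappa\leq1$, the second bounds give $D\leq0.181-0.608\kappa+0.37\kappa^2$, and this convex function is below $-0.03$ at both endpoints. In all cases
\begin{equation}\label{Dbound}
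D\leq-0.03\kappa,
\end{equation}
so $C_2(n)\leq38\beta_n$. The other two inequalities follow from the examples below.
\end{proof}

\begin{eg}\label{slab}
Fix $n$, and let $\Omega=(0,R)^d\times(0,\pi)$ with $R\to\infty$. Then $\lambda_1=1+d\pi^2/R^2$. Only boundedly many of the eigenfunctions counted by $N(\Omega)$ depend on the last variable, so $N(\Omega)\sim L_dR^d$. By (\ref{targets}), $N(\Omega)/I(\Omega)\to\beta_n$.
\end{eg}

\begin{eg}\label{cone}
Fix $n$, and let $\Omega=\{(x,y)\mid0<y<\pi(1-|x|/R)\}$. Then $N(\Omega)/I(\Omega)\to\alpha_n$ as $R\to\infty$.
\end{eg}
\begin{proof}
Let $B$ be the $d$-ball of radius $R$. Domain monotonicity gives $\lambda_1\to1$, and (\ref{targets}) gives $\alpha_nI(\Omega)\sim L_d|B|$. Fix $\ell\geq1$ and $\epsilon\in(0,1)$, and cut $\Omega$ into convex columns lying over a grid of cubes of side $\ell$. By Theorem \ref{heatthm}, each column has $O_n(\ell^d)$ Neumann eigenvalues below $2$. So for large $R$, the columns whose cubes are not contained in $(1-\epsilon)B$ have $O_n(\epsilon|B|)$ such eigenvalues in total.

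Every other column is $(1+o(1))$-bi-Lipschitz to a box $(0,\ell)^d\times(0,h)$ with $h\leq\pi$, uniformly as $R\to\infty$. It therefore has $L_d\ell^d+O_n(\ell^{d-1})$ eigenvalues not exceeding $\lambda_1$, whether we put Neumann or Dirichlet conditions on its vertical sides. Dirichlet--Neumann bracketing gives $N(\Omega)=L_d|B|(1+O_n(\epsilon+1/\ell))$ for large $R$. Let $\epsilon\to0$ and $\ell\to\infty$.
\end{proof}

\section{Eigenvalues of flat domains}\label{flatsection}
Throughout this section $\Omega$ satisfies Assumption \ref{orientation}. We compare $\Nc(\lambda)$ with the Weyl term of the base,
$$F(\lambda):=L_d|B|\lambda^{d/2}.$$
The first estimate is useful when the boundary of $B$ is almost negligible.

\begin{lem}\label{weyl}
If $\lambda>0$ and $\eta:=\sqrt{d/\lambda}\,|\partial B|/|B|$, then $\Nc(\lambda)\geq(1-C\eta^{3/4})F(\lambda)$.
\end{lem}
\begin{proof}
Rescale so that $\lambda=1$. For $v\in C_c^\infty(B)$, the function $u(x,y):=v(x)/\sqrt{h(x)}$ has $\int_\Omega u^2=\int_Bv^2$. Since $\sqrt h$ is concave,
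$$\int_\Omega|\nabla u|^2=\int_B|\nabla v|^2-\int_B\nabla\sqrt h\cdot\nabla\big(v^2/\sqrt h\big)\leq\int_B|\nabla v|^2.$$
Let $H$ be the Dirichlet Laplacian of $B$, let $\Pi$ be its spectral projection for $[0,1]$, and let $e_\xi(x):=e^{i\xi\cdot x}$. The min-max principle and Plancherel's theorem give
\begin{equation}\label{plancherel}
\Nc(1)\geq\tr\Pi=\int_{\Rbb^d}\|\Pi e_\xi\|^2\frac{d\xi}{(2\pi)^d}\geq F(1)-\int_{|\xi|<1}\|(1-\Pi)e_\xi\|^2\frac{d\xi}{(2\pi)^d}.
\end{equation}

For $\ell>0$, let $f\in H^1_0(B)$ minimize $\|1-f\|^2+\ell^2\|\nabla f\|^2$, so that $\ell^2\Delta f=f-1$. The competitor $1-e^{-\dist(\cdot,\partial B)/\ell}$ shows that the minimum is at most $\ell|\partial B|$. The function $fe_\xi$ lies in the domain of $H$, and $(H-|\xi|^2)(fe_\xi)=-(2i\xi\cdot\nabla f+\Delta f)e_\xi$. If $|\xi|^2=1-\tau/d$ with $0<\tau<d$, it follows that
$$\|(1-\Pi)e_\xi\|\leq\|1-f\|+\frac d\tau\|2i\xi\cdot\nabla f+\Delta f\|.$$
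The mean of $\|(1-\Pi)e_\xi\|^2$ over this sphere is therefore at most
$$2|\partial B|\Big(\ell+\frac{4d}{\ell\tau^2}+\frac{d^2}{\ell^3\tau^2}\Big).$$
For $\ell=\sqrt d\,(\tau^{-1}+\tau^{-1/2})$, this is at most $12\eta|B|(\tau^{-1}+\tau^{-1/2})$. The mean is also at most $|B|$, and hence at most $C\eta^{3/4}|B|(\tau^{-3/4}+\tau^{-3/8})$. When $\xi$ is uniformly distributed in the unit ball, $\tau$ has density $\frac12(1-\tau/d)^{d/2-1}\leq Ce^{-\tau/4}$. So the last integral in (\ref{plancherel}) is at most $C\eta^{3/4}F(1)$.
\end{proof}

For the rest of the section, suppose that $w=\pi$ and $n$ is large, and put
$$t:=d/2\quad\text{and}\quad\gamma:=t\sigma^{2/3}.$$
When $\gamma$ is not small, test functions that vanish on $\partial B$ lose too much. We instead replace $h$ by the majorant
$$\tilde h(x):=\sup_{x'\in B}h(x')\exp\big(-\sigma^{1/3}|x-x'|\big),$$
whose logarithm is $\sigma^{1/3}$-Lipschitz.

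\begin{lem}\label{mass}
The number $m:=\int_Bh/\tilde h$ satisfies $e^{-3\gamma/4}|B|\leq m\leq|B|$.
\end{lem}
\begin{proof}
The upper bound is clear. Let $\delta:=\dist(\cdot,\partial B)$. Since $h$ is positive and concave, $h(x')\leq h(x)(1+|x-x'|/\delta(x))$. Maximizing over $|x-x'|$ gives $h/\tilde h\geq\psi(\sigma^{1/3}\delta)$, where $\psi(v):=ve^{1-v}$ for $v\leq1$ and $\psi(v):=1$ for $v\geq1$. By Proposition \ref{slope}(a), $|\{\delta<\rho\}|\leq\rho|\partial B|\leq2t\sigma\rho|B|$. As $\psi$ is nondecreasing, we get
$$\frac m{|B|}\geq J(\gamma):=\int_0^1\psi\Big(\frac v{2\gamma}\Big)\,dv.$$
For $\gamma\leq\frac12$ we have $J(\gamma)=1-2(3-e)\gamma$. This affine function dominates the convex function $e^{-3\gamma/4}$ at $0$ and at $\frac12$, hence in between. For $\gamma\geq\frac12$, Jensen's inequality gives
$$J(\gamma)=\frac e{4\gamma}\int_0^12ve^{-v/(2\gamma)}\,dv\geq\frac e{4\gamma}e^{-1/(3\gamma)}.$$
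The function $\frac{3\gamma}4+1-\log(4\gamma)-\frac1{3\gamma}$ is positive at $\frac12$ and has derivative $(3\gamma-2)^2/(12\gamma^2)\geq0$. So again $J(\gamma)\geq e^{-3\gamma/4}$.
\end{proof}

Let $\{\phi_j\}$ be an orthonormal basis of real Neumann eigenfunctions of $\Omega$. For $\xi\in\Rbb^d$, set
$$u_\xi(x,y):=e^{i\xi\cdot x}\,\tilde h(x)^{-1/2}\quad\text{and}\quad Q_j(\xi):=|\langle u_\xi,\phi_j\rangle|^2.$$
Computing $\|u_\xi\|^2$ and $\|\nabla u_\xi\|^2$ gives
\begin{equation}\label{rows}
\sum_jQ_j(\xi)=m\quad\text{and}\quad\sum_j\mu_jQ_j(\xi)\leq m\Big(|\xi|^2+\frac{\sigma^{2/3}}4\Big).
\end{equation}
Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{columns}
\int_{\Rbb^d}Q_j(\xi)\frac{d\xi}{(2\pi)^d}=\int_B\frac1{\tilde h}\Big(\int_{f_-}^{f_+}\phi_j\,dy\Big)^2dx\leq1.
\end{equation}
For $\rho>0$, choose the index $j$ at random, with probability equal to the mean of $Q_j/m$ over the sphere $t|\xi|^2=\rho$. Define the random variable $X_\rho:=t\mu_j-\rho$. By (\ref{rows}),
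\begin{equation}\label{mean}
\Ebb X_\rho\leq\gamma/4.
\end{equation}
In the radial variable $\rho$, the measure $(2\pi)^{-d}d\xi$ becomes
\begin{equation}\label{polar}
L_d\Big(\frac\rho t\Big)^{t-1}d\rho=(4\pi t)^{-t}\,\frac{\rho^{t-1}}{\Gamma(t)}\,d\rho.
\end{equation}
The key point is that the law of $X_\rho$ varies slowly with $\rho$.

\begin{lem}\label{slow}
Let $0<a\leq\frac13$ and $\Psi(\rho):=\Ebb e^{-aX_\rho}$. For $|\rho-t|\leq\sqrt t$,
$$\Psi(\rho)+\sqrt t\,|\Psi'(\rho)|\leq e^{C(1+\gamma^3)}.$$
\end{lem}
\begin{proof}
Write $M$ for any quantity of the form $e^{C(1+\gamma^3)}$. We have $\Omega\subseteq B\times(-\frac\pi2,\frac\pi2)$, and $t|\partial B|^2/|B|^2\leq4\gamma^3$ by Proposition \ref{slope}(a). The functional $\Wc$ is monotone under inclusion and multiplicative on products. So Theorem \ref{heatthm} and (\ref{wills}) give
\begin{equation}\label{heatflat}
\sum_je^{-qt\mu_j}\leq M^q\,|B|\,(4\pi qt)^{-t}\qquad(q\geq1).
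\end{equation}
Let $p_s$ be the Neumann heat kernel of $\Omega$, and let $g_s$ be the heat kernel of $\Rbb^d$, continued to complex times. For $\operatorname{Re}\zeta>0$, put
$$T(\zeta):=\sum_j\int_{\Rbb^d}Q_j(\xi)e^{-t(a\mu_j+\zeta|\xi|^2)}\frac{d\xi}{(2\pi)^d}=\int_\Omega\int_\Omega\frac{p_{at}(z,z')\,g_{\zeta t}(x-x')}{\big(\tilde h(x)\tilde h(x')\big)^{1/2}}\,dz\,dz'.$$
Take $\zeta=1-a+i\tau$, and let $\zeta_*:=|\zeta|^2/(1-a)$ and $q:=a+\zeta_*\geq1$. Then $|g_{\zeta t}|=(\zeta_*/|\zeta|)^tg_{\zeta_*t}$. Since $p_{at}\geq0$, it follows that $|T(\zeta)|\leq(\zeta_*/|\zeta|)^tT(\zeta_*)$. By H\"older's inequality, (\ref{rows}), (\ref{columns}) and (\ref{heatflat}),
$$T(\zeta_*)\leq\Big(\sum_je^{-qt\mu_j}\Big)^{a/q}\big(m(4\pi qt)^{-t}\big)^{\zeta_*/q}\leq M|B|(4\pi qt)^{-t}.$$
Moreover, since $a\leq\frac13$,
$$\frac{q|\zeta|}{\zeta_*}=1+\big(|\zeta|-(1-a)\big)\Big(1-\frac a{|\zeta|}\Big)\geq1+c\min\{\tau^2,|\tau|\}.$$
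Let $G(\rho):=\rho^{t-1}e^{-\rho}/\Gamma(t)$. Using (\ref{polar}) and Lemma \ref{mass}, we conclude that
$$\Big|\int_0^\infty\Psi(\rho)G(\rho)e^{-i\tau\rho}\,d\rho\Big|=\frac{(4\pi t)^t}m|T(\zeta)|\leq M\big(1+c\min\{\tau^2,|\tau|\}\big)^{-t}.$$
By Fourier inversion, the continuous function $\Psi G$ is $C^1$, with $\Psi G\leq M/\sqrt t$ and $|(\Psi G)'|\leq M/t$. For $|\rho-t|\leq\sqrt t$ we have $G\geq c/\sqrt t$ by Stirling's formula, and $|G'/G|\leq C/\sqrt t$. The lemma follows.
\end{proof}

\begin{prop}\label{count}
Consider a sequence of domains as above and of numbers $\lambda$, with $n\to\infty$, $\gamma=O(\log n)$ and $\lambda=1+O(n^{-1}\log n)$.
\begin{enumerate}
\item[(a)] If $\gamma\to\gamma_*<\infty$, then $\liminf\Nc(\lambda)/F(\lambda)\geq e^{-\gamma_*}$.
\item[(b)] If $\gamma\to\infty$, then eventually $\Nc(\lambda)/F(\lambda)\geq c\gamma^{-3}e^{-\gamma}$.
\end{enumerate}
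\end{prop}
\begin{proof}
Sum (\ref{columns}) over $\mu_j\leq\lambda$, use (\ref{polar}), and substitute $\rho=t\lambda-v$. Writing $Y_v:=X_{t\lambda-v}$ and applying Lemma \ref{mass}, we get
\begin{equation}\label{master}
\frac{\Nc(\lambda)}{F(\lambda)}\geq e^{-3\gamma/4}\int_{-\infty}^{t\lambda}\frac1\lambda\Big(1-\frac v{t\lambda}\Big)^{t-1}\Pbb(Y_v\leq v)\,dv.
\end{equation}
On any range $|v|=O(\log n)$, the weight in this integral is $(1+o(1))e^{-v}$ uniformly, and Lemma \ref{slow} applies to $Y_v$.

(a) Pass to a subsequence along which the lower limit is a limit. For fixed $v$, both $\Ebb Y_v$ and $\Ebb e^{-Y_v/3}$ are bounded above along the sequence. So the laws of $Y_v$ are tight, and the negative parts of $Y_v$ are uniformly integrable, as are the variables $e^{-aY_v}$ for $0<a<\frac13$. Pass to a further subsequence along which $Y_0$ converges in law to some $Y$. By (\ref{mean}) and Fatou's lemma, $\Ebb Y\leq\gamma_*/4$.

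Lemma \ref{slow} gives $\Ebb e^{-aY_v}-\Ebb e^{-aY_0}\to0$ for each $v$ and each $a\in(0,\frac13)$. A law is determined by its Laplace transform on an open interval. Hence $Y_v$ converges in law to the same $Y$ for every $v\in\Rbb$. Applying Fatou's lemma to (\ref{master}), and then Jensen's inequality, gives
$$\liminf\frac{\Nc(\lambda)}{F(\lambda)}\geq e^{-3\gamma_*/4}\int_\Rbb e^{-v}\,\Pbb(Y<v)\,dv=e^{-3\gamma_*/4}\,\Ebb e^{-Y}\geq e^{-\gamma_*}.$$

(b) Let $\gamma/4+1\leq v\leq\gamma/4+2$ and $p:=\Pbb(Y_v\leq v)$. By (\ref{mean}), $\Ebb(v-Y_v)_+\geq1$, so $p>0$. Jensen's inequality on the event $\{Y_v\leq v\}$ and Lemma \ref{slow} give
$$\tfrac16e^{1/(6p)}\leq p\,e^{1/(3p)}\leq\Ebb e^{(v-Y_v)/3}\leq e^{C\gamma^3}.$$
Thus $p\geq c\gamma^{-3}$. Restrict the integral in (\ref{master}) to this range of $v$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{mainsection}
We prove the two inequalities. The statements about $C_1(n)$ and $C_2(n)$ then follow from Examples \ref{slab} and \ref{cone}.

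\begin{proof}[Proof of Theorem \ref{mainthm}, Part 1: the lower bound]
Suppose for a contradiction that $N(\Omega)\leq\alpha_nI(\Omega)$ along a sequence of domains with $n\to\infty$. Arrange that each satisfies Assumption \ref{orientation} with $w=\pi$. Let $k=\pi P/(2nV)$ and $\epsilon:=n^{5/n}-1=O(n^{-1}\log n)$. By (\ref{krogerratio}) and Proposition \ref{slope},
\begin{equation}\label{squeeze}
1\leq\lambda_1\leq(1+\epsilon)k^2\quad\text{and}\quad k\Lambda=\frac P{2|B|}\leq1+\frac{\pi\sigma}2.
\end{equation}
Since $k\leq\pi/(2r)$, Lemma \ref{flat} gives $\sigma/\Lambda\to0$. Then (\ref{squeeze}) forces $\Lambda\to1$, and so $\sigma\to0$. By Proposition \ref{slope}(c),
$$1+a_0\sigma^{2/3}\leq\lambda_1\Lambda^2\leq(1+\epsilon)\Big(1+\frac{\pi\sigma}2\Big)^2.$$
As $\sigma=o(\sigma^{2/3})$, this implies $\sigma^{2/3}=O(\epsilon)$ and $\lambda_1=1+O(\epsilon)$. In the notation of Section \ref{flatsection}, we thus have $\gamma=O(\log n)$. Furthermore, (\ref{targets}) gives
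$$\frac{F(\lambda_1)}{\alpha_nI(\Omega)}=\Big(\frac{2|B|}P\Big)^n(\lambda_1\Lambda^2)^t\geq\frac{(1+a_0\sigma^{2/3})^t}{(1+\pi\sigma/2)^n}=e^{(a_0-o(1))\gamma}.$$
Because $a_0>1.01$, we eventually have
\begin{equation}\label{contra}
\Nc(\lambda_1)/F(\lambda_1)\leq e^{-1.01\gamma}.
\end{equation}

Pass to a subsequence along which $\gamma\to\gamma_*\in[0,\infty]$. If $0<\gamma_*\leq\infty$, then (\ref{contra}) contradicts Proposition \ref{count}. If $\gamma_*=0$, apply Lemma \ref{weyl}, in which $\eta\leq d^{3/2}\sigma=(2\gamma)^{3/2}$. It gives $\Nc(\lambda_1)/F(\lambda_1)\geq1-C\gamma^{9/8}$. Since $\gamma>0$ and $\gamma\to0$, this also contradicts (\ref{contra}).
\end{proof}

For the upper bound we use the sharp Lieb--Thirring inequality of Laptev and Weidl \cite{lw} for operator-valued potentials. Let $A(x)$, $x\in\Rbb^d$, be a measurable family of lower semibounded self-adjoint operators whose negative parts are compact. Their inequality states that
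\begin{equation}\label{lwineq}
\tr\big(-\Delta_x+A(x)\big)_-^2\leq L_{2,d}\int_{\Rbb^d}\tr A(x)_-^{2+d/2}\,dx,
\end{equation}
where $L_{2,d}:=2L_d\int_0^1(1-\mu)\mu^{d/2}\,d\mu$ is the semiclassical constant.

\begin{proof}[Proof of Theorem \ref{mainthm}, Part 2: the upper bound]
Let $n$ be large, and let $\Omega$ satisfy Assumption \ref{orientation} with $V=\pi P/2$. Then $\lambda_1\leq1$ by Lemma \ref{polyalem}, and $F(1)\leq L_dP/2=\beta_nI(\Omega)$. We may assume that $N(\Omega)\geq\beta_nI(\Omega)$, and it suffices to show that $\Nc(1)\leq(1+Cn^{-1/6})F(1)$.

We first show that $\Omega$ is thin and has a large base. By (\ref{upperratio}), (\ref{chibound}) and (\ref{Dbound}), we have $\theta\leq C/n$ and $\lambda_1\geq1-C/n$. The parallel set $\Omega_1$ lies in a translate of $(1+1/r)\Omega$. It has volume at least $V+P$ and surface area at most $Pe^\theta$. P\'olya's inequality for $\Omega_1$ therefore gives
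$$\sqrt{\lambda_1}\leq\frac{(1+1/r)\,e^\theta}{1+2/\pi}.$$
So $r\leq2$ for large $n$, and $w\leq24$ by Lemma \ref{widthlem}. The inclusions $\Omega\subseteq B\times(-\frac w2,\frac w2)$ and $B\times(-\frac{3w}2,\frac{3w}2)\subseteq\Omega_{2w}$ give
$$P\leq2|B|+w|\partial B|\quad\text{and}\quad2|B|+3w|\partial B|\leq Pe^{2w\theta}.$$
Subtracting yields $|\partial B|\leq CP/n$. The first inequality then shows that $P\leq C|B|$, so
\begin{equation}\label{largebase}
|\partial B|\leq C|B|/n.
\end{equation}

Next we bound a Riesz mean. Put
$$\lambda:=1+\frac2n,\quad t:=\frac{2+d/2}\lambda,\quad a:=\frac{\log n}6,\quad s:=\frac t{4a},\quad\epsilon:=n^{-1/2}.$$
Let $W$ and $U$ be as in Lemma \ref{compare}. Split $U=U_1+U_2$, where $U_1$ contains the $x$-derivatives of $W$ and $U_2$ the $y$-derivatives. By (\ref{bfacts}),
$$U_2\geq\frac{(|y|-w/2)_+^2}{16s^2}-\frac1{4s}\geq\frac{(1-\epsilon)^2y^2}{16s^2}-\frac{w^2}{64\epsilon s^2}-\frac1{4s}=:U_0(y).$$
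The harmonic oscillator $A_0:=-\partial_y^2+U_0$ satisfies
$$\tr e^{-tA_0}=\frac{\exp\big(a\epsilon+a^2w^2/(4\epsilon t)\big)}{1-e^{-2a(1-\epsilon)}}\leq1+Cn^{-1/3}.$$
For fixed $y$, the function $e^{-W(\cdot,y)}$ is the convolution of the $d$-dimensional kernel $g_s$ with a function supported in $\overline B$, which is log-concave by Pr\'ekopa's theorem. So Lemma \ref{changevar}, (\ref{wills}) and (\ref{largebase}) give
$$\int_{\Rbb^d}e^{-tU_1(x,y)}\,dx\leq\Wc(B,a^{-2}e^{2a}t)\leq(1+Cn^{-1/3})|B|.$$
Let $A(x):=-\partial_y^2+U(x,\cdot)$ on $L^2(\Rbb)$. By the Golden--Thompson inequality,
$$\int_{\Rbb^d}\tr e^{-tA(x)}\,dx\leq\int_\Rbb e^{-tA_0}(y,y)\int_{\Rbb^d}e^{-tU_1(x,y)}\,dx\,dy\leq(1+Cn^{-1/3})|B|.$$
Our choice of $t$ ensures that $(\lambda-v)_+^{2+d/2}\leq\lambda^{2+d/2}e^{-tv}$ for all real $v$. Apply (\ref{lwineq}) to $A(x)-\lambda$ and use Lemma \ref{compare}. With $\epsilon_n:=Cn^{-1/3}$, we obtain
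\begin{equation}\label{riesz}
\int_0^\lambda(\lambda-\mu)\Nc(\mu)\,d\mu=\frac12\sum_j(\lambda-\mu_j)_+^2\leq(1+\epsilon_n)\int_0^\lambda(\lambda-\mu)F(\mu)\,d\mu.
\end{equation}

Finally we remove the averaging. After enlarging the constant in $\epsilon_n$, Lemma \ref{weyl} and (\ref{largebase}) give $\Nc(\mu)\geq(1-\epsilon_n)F(\mu)$ for all $\mu\geq\frac12$. The last integral in (\ref{riesz}) is at most $Cn^{-2}F(1)$, and its part over $[0,\frac12]$ is at most $C2^{-d/2}F(1)$. Hence
$$\int_{1/2}^\lambda(\lambda-\mu)\big(\Nc(\mu)-(1-\epsilon_n)F(\mu)\big)\,d\mu\leq Cn^{-7/3}F(1),$$
and the integrand is non-negative. On $[1,1+n^{-7/6}]$ we have $\lambda-\mu\geq1/n$, $\Nc(\mu)\geq\Nc(1)$ and $F(\mu)\leq(1+Cn^{-1/6})F(1)$. Restricting the integral to this interval gives
$$n^{-13/6}\big(\Nc(1)-(1+Cn^{-1/6})F(1)\big)\leq Cn^{-7/3}F(1).$$
Thus $\Nc(1)\leq(1+Cn^{-1/6})F(1)$, as required.
\end{proof}

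\end{document}
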